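\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Af}{{\mathfrak A}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\KK}{{\mathscr K}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\spec}{\mathop{\rm spec}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Nonnegative Energy Densities in Quantum Spin Chains}\\[14pt]
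Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
The energy density of a quantum system can usually fall below its ground
state value, although the total energy cannot. We show that, for every
quantum spin chain with bounded finite range interactions, the effect can
be removed completely by adding a discrete gradient to the density. The
new density is a nonnegative operator, sums to the same Hamiltonian and
annihilates its ground states. It lies within $r^{-1+o(1)}$, in norm, of
an observable of range $r$. Thus every spin chain is frustration-free with
respect to quasi-local terms. No spectral gap, integrability, weak
coupling or uniqueness of the ground state is assumed, and the estimates
do not depend on the length of the chain. For translation invariant chains
the density may be chosen covariantly, which gives a quantum version of
the Ma\~n\'e lemma of ergodic optimisation. The Casimir energy of the XX
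chain shows that the exponent $1$ cannot be improved.

Truncating the nonnegative density yields state-independent quantum
inequalities for arbitrary interacting chains, with the scaling exponent
found in two-dimensional conformal field theory. When there is a unique
translation invariant ground state, we also show that the negative energy
seen by the unmodified density vanishes under long spatial averages,
uniformly in the state.}

\section{Introduction}

A stable quantum system has no state of energy below that of its ground
state. The same need not be true of a part of the system. The terms of a
local Hamiltonian generally fail to commute, the ground state minimises
none of them separately, and the energy in one region can be lowered at
the expense of another. In relativistic quantum field theory this is
unavoidable: a nontrivial local field with vanishing vacuum expectation
cannot be nonnegative~\cite{EGJ}. Similar negative energy densities occur
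in spin chains with entangled ground states~\cite{Hotta}.

Quantum inequalities (QIs), introduced by Ford~\cite{Ford}, limit the
size and extent of the effect. Eveson, Fewster and Verch~\cite{EFV}
carried them over to quantum mechanics, related them to sharp G{\aa}rding
inequalities, and emphasised their connection with dynamical stability.
One direction of that connection, from QIs to stability, had been
established in~\cite{FV}. The other direction is harder. The available
state-independent QIs for extended systems use special structure, such as
a free field equation~\cite{Flanagan}, conformal symmetry~\cite{FH} or
integrability~\cite{BCF}, while the bounds of~\cite{EFV} concern densities
on the configuration space of a quantum mechanical system. One would like
to know how much local positivity follows, in an arbitrary interacting
system, from positivity of the total energy alone.

The same question has arisen in the theory of lattice systems, where a
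Hamiltonian is called frustration-free if it is a sum of nonnegative terms
which annihilate its ground states. Kitaev~\cite[Appendix~D]{Kitaev}
showed that a gapped Hamiltonian is a sum of quasi-local terms which
annihilate the ground state (see also~\cite{Hastings}). Sengoku, Po and
Watanabe~\cite{SPW} pointed out that these terms need not be nonnegative,
so the argument leaves frustration-freeness open even when there is a gap.
For free fermions, following Kitaev, they obtained nonnegative terms from
square roots of the one-particle Hamiltonian, with power law tails in a
gapless example. Approximate decompositions into strictly local
nonnegative terms are dual to the semidefinite lower bounds on ground
state energies studied in~\cite{Anderson,KSDN}. These bounds are exact for
commuting nearest neighbour chains and converge exponentially for weak
perturbations of gapped noninteracting chains~\cite{LRB}. For classical
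chains, the existence of a nonnegative density is an instance of the
Ma\~n\'e lemma~\cite{Jenkinson}; in two dimensions there are classical
models with no such density of finite range~\cite{Miekisz}.

Our purpose is to answer the question for quantum spin chains. We prove
that every such chain has a nonnegative quasi-local energy density, and we
find the best exponent of decay that can be guaranteed for its tails. QIs
then appear as the error made in truncating these tails.

We begin in Sect.~\ref{sect:example} with the XX chain, whose Casimir
energy forces tails of size at least $1/r$. The general results are stated
in Sect.~\ref{sect:results} and reduced to a single statement about finite
chains, which is proved in the following three sections. In
Sect.~\ref{sect:split} we split a nonnegative Hamiltonian into two almost
nonnegative parts which overlap on $m$ sites. The error decreases with
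$m$, but the operators involved may have norm of order $m$ and need not
converge. The rest of the proof overcomes this difficulty. In
Sect.~\ref{sect:cuts} the splittings at all positions and scales are made
mutually consistent and slowly varying in time, and in
Sect.~\ref{sect:exact} they are used to correct the original density by a
norm convergent series. We summarise in Sect.~\ref{sect:conclusion}.

\section{A motivating example}\label{sect:example}

\subsection{Energy densities on a chain}

Each site $x\in\ZZ$ carries the Hilbert space $\CC^d$. For $I\subset\ZZ$
we write $\Af_I$ for the algebra of observables on $I$, and $\Af$ for the
norm closure of the union of the algebras of finite sets. Intervals are
intervals of integers, $|I|$ is the number of sites in $I$, and $\tau$ is
translation by one site to the right. Throughout, $C$ denotes a positive
constant which depends only on $d$ and may change from line to line.

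A translation invariant chain is specified by a self-adjoint
$h\in\Af_{[0,1]}$. We put $h_x=\tau^xh$ and let
\[
e_0=\lim_{N\to\infty}N^{-1}\min\spec(h_1+\dots+h_{N-1})
\]
be the ground state energy per site, which is also the minimum of
$\omega(h)$ over translation invariant states $\omega$. The total energy
does not fix the density. For any self-adjoint $w\in\Af$, with
$w_x=\tau^xw$, the operators
\begin{equation}\label{eq:rho}
\rho_x=h_x-e_0+w_{x+1}-w_x
\end{equation}
have the same sum as the $h_x-e_0$ over any interval, up to two boundary
terms. This is the lattice version of the improvement of a stress-energy
tensor by a total derivative.

We say that~\eqref{eq:rho} obeys a QI with constant $\kappa$ if
\begin{equation}\label{eq:QI}
\sum_x f_x\,\rho_x\ \ge\ -\kappa\sum_x|f_{x+1}-f_x|
\end{equation}
for all finitely supported weights $f_x\ge0$. As an operator inequality,
this holds in every state and at every time. Summation by parts gives the
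following observation.
\begin{quote}
$(*)$ If $w$ makes $\rho_x$ nonnegative, then the density defined by any
other $w'$ obeys~\eqref{eq:QI} with $\kappa=\|w-w'\|$.
\end{quote}

\subsection{The Casimir energy as an obstruction}

Consider the XX chain, with $d=2$ and
$h=-\frac12(\sigma^1_0\sigma^1_1+\sigma^2_0\sigma^2_1)$. By its solution in
terms of free fermions~\cite{LSM}, $e_0=-2/\pi$, and a ring with an even
number $n\ge4$ of sites has ground state energy
\[
E_n=-\frac{2}{\sin(\pi/n)}\le ne_0-\frac{\pi}{3n}\,.
\]
Suppose that $w\in\Af_{[-r,r]}$, $r\ge1$, and that~\eqref{eq:QI} holds.
Take $f$ to be the characteristic function of $[0,k-1]$, where $k=2r-1$.
The left-hand side of~\eqref{eq:QI} then acts on the $n=4r$ sites of
$[-r,k+r]$. Regard these sites as a ring, and take expectations in a
rotation invariant ground state of the ring. The expectations of $w_k$ and
$w_0$ cancel, leaving $k(E_n/n-e_0)\ge-2\kappa$. Hence
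\begin{equation}\label{eq:lowerQI}
\kappa\ge\frac{\pi}{96\,r}\,.
\end{equation}
In view of $(*)$, any $w\in\Af$ which makes the density of the XX chain
nonnegative must obey
\begin{equation}\label{eq:lower}
\dist(w,\Af_{[-r,r]})\ge\frac{\pi}{96\,r}\qquad(r\ge1)\,.
\end{equation}
Thus negative energy cannot in general be removed by a local improvement,
nor by one with rapidly decaying tails. We will see that no chain requires
a slower power of decay than this one.

\section{Nonnegative densities and quantum inequalities}\label{sect:results}

We will establish the following statements, in which
\[
\eps(r)=\frac{C}{r}\exp\bigl(C(\log r)^{2/3}\bigr)=r^{-1+o(1)}
\qquad(r=1,2,\dots)\,.
\]

\begin{itemize}
\item[(I)] Let $H=h_1+\dots+h_{N-1}$, where the $h_x\in\Af_{[x,x+1]}$ are
arbitrary self-adjoint operators with $\|h_x\|\le1$. Let $\Omega$ be a
normalised ground state, of energy $E_0$. There are self-adjoint
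$w_1,\dots,w_N\in\Af_{[1,N]}$ with $w_1=w_N=0$ and
\begin{equation}\label{eq:tails}
\|w_x\|\le C\,,\qquad \dist(w_x,\Af_{[x-r,x+r]})\le\eps(r)\quad(r\ge1)\,,
\end{equation}
such that
\[
\rho_x=h_x-\langle\Omega,h_x\Omega\rangle+w_{x+1}-w_x\ \ge\ 0
\qquad(1\le x<N)\,.
\]
In particular $H-E_0=\sum_x\rho_x$, and each $\rho_x$ annihilates every
ground state.

\item[(II)] For every translation invariant chain with $\|h\|\le1$ there
is a self-adjoint $w\in\Af$, with $\|w\|\le C$ and
$\dist(w,\Af_{[-r,r]})\le\eps(r)$ for all $r\ge1$, such that
\[
h-e_0+\tau w-w\ \ge\ 0\,.
\]

\item[(III)] For every such chain and every $r\ge1$ there is a
self-adjoint $w\in\Af_{[-r,r]}$ for which the QI~\eqref{eq:QI} holds with
$\kappa=\eps(r)$. These operators may be chosen to converge in norm as
$r\to\infty$.

\item[(IV)] Suppose in addition that only one translation invariant state
$\omega$ has $\omega(h)=e_0$. Then, for every nonnegative compactly
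supported $f\in C^1(\RR)$,
\[
\lim_{L\to\infty}\ \min\spec\sum_x f(x/L)\,(h_x-e_0)=0\,.
\]
\end{itemize}

Some comments are in order before we turn to the proofs.
\begin{enumerate}
\item By~\eqref{eq:lower} and~\eqref{eq:lowerQI}, statements (II) and
(III) become false if $\eps(r)$ is replaced by any function which is
$o(1/r)$. The same applies to (I), since it implies (II) with the same
$\eps$.

\item For a weight $f(x/L)$ and an improvement of range $r=L$, the bound
in (III) is of order $L^{-1+o(1)}$. The exponent agrees with that of the
flux inequality of~\cite{EFV} and of the sharp conformal
inequalities~\cite{Flanagan,FH}.

\item Statement (IV) involves no improvement at all. Its hypothesis cannot
be omitted: for $h=\frac12(\sigma^3_1-\sigma^3_0)$ the limit is
$-\frac12\int|f'|$.

\item Interactions of any finite range are covered by grouping $k$ sites
into one and rescaling. In (II) this gives
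$\sum_{x=0}^{k-1}(h_x-e_0)+\tau^kw-w\ge0$. On division by $k$ this again
has the form~\eqref{eq:rho}, because $\tau^xA-A$ is a gradient for every
$A\in\Af$. If the interactions are invariant under a compact group acting
on each site, averaging over the group makes the density invariant too.
\end{enumerate}

We now deduce the other statements from (I). For (II), apply (I) to
$h_x=\tau^xh$, denote the ground state energy by $E_0(N)$, and put
$w^{(N)}=(N-1)^{-1}\sum_{x=1}^{N-1}\tau^{-x}w_x$. Since $w_1=w_N=0$, the
average of the nonnegative operators $\tau^{-x}\rho_x$ is
\[
h-\frac{E_0(N)}{N-1}+\tau w^{(N)}-w^{(N)}\,.
\]
The operators obeying the bounds in (II) form a convex set, which
therefore contains every $w^{(N)}$. This set is norm compact, because
each $\Af_{[-r,r]}$ is finite dimensional and $\eps(r)\to0$. Any limit
point of the $w^{(N)}$ proves (II). Statement (III) follows from $(*)$ on
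replacing $w$ by a nearest self-adjoint element of $\Af_{[-r,r]}$.

For (IV), the minimum is at most zero, as one sees from the state
$\omega$. Take $w$ from (II), with a constant added so that $\omega(w)=0$,
and fix $\eta>0$. On the compact set of translation invariant states,
$\varphi(\rho_0)$ vanishes only at $\varphi=\omega$. There is therefore a
$\Lambda>0$ with $|\varphi(w)|<\eta+\Lambda\varphi(\rho_0)$ on this set.
Writing $\bar A=k^{-1}\sum_{i=0}^{k-1}\tau^iA$, it follows that
\[
\pm\bar w\le\eta+\Lambda\bar\rho_0
\]
for some $k$; otherwise a limit of averages of violating states would be
an invariant state contradicting the choice of $\Lambda$. Put
$f_x=f(x/L)$, $u_x=f_x-f_{x-1}$ and $g_x=k^{-1}\sum_{i=0}^{k-1}|u_{x-i}|$.
Since $\sum_x|u_x-u_{x-1}|\to0$, we may replace $w$ by $\bar w$ in
$\sum_xu_xw_x$ with an error $o(1)$ in norm. Hence
\[
\sum_xf_x(h_x-e_0)=\sum_xf_x\rho_x+\sum_xu_xw_x
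\ge\sum_x(f_x-\Lambda g_x)\rho_x-\eta\int|f'|-o(1)\,.
\]
As $\rho_x\ge0$, only the $O(L)$ terms with $f_x<\Lambda g_x=O(1/L)$ can
be negative. For these $g_x=o(1/L)$ uniformly, because $f'$ is continuous
and vanishes wherever $f$ does. Their sum is thus $o(1)$, and (IV) follows
since $\eta$ was arbitrary.

It remains to prove (I). We will use the Lieb--Robinson
bound~\cite{LR,NS} in the following form. There is a constant $v>0$ such
that, if $H'$ is a finite sum of nearest neighbour terms of norm at most
one (one for each bond), $O\in\Af_I$, and $O'$ is supported at distance at
least $r$ from $I$, then
\begin{equation}\label{eq:LR}
\bigl\|[e^{itH'}Oe^{-itH'},O']\bigr\|\le C|I|\,\|O\|\,\|O'\|\,e^{v|t|-r}\,.
\end{equation}

\section{Approximate splitting of a Hamiltonian}\label{sect:split}

Let $\Bb=\Af_{[1,m]}$, and let $\Ll$ and $\Rr$ be full matrix algebras of
arbitrary size, describing systems to the left and right of these $m$
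sites. On $\Ll\otimes\Bb\otimes\Rr$ consider
\begin{equation}\label{eq:HLR}
H=H_L+h_0+H_B+h_m+H_R\,,\qquad H_B=h_1+\dots+h_{m-1}\,.
\end{equation}
Here $h_0$ acts on $\Ll$ and site $1$, $h_m$ acts on site $m$ and $\Rr$,
the other $h_x$ belong to $\Af_{[x,x+1]}$, and all $h_x$ are self-adjoint
of norm at most one. The self-adjoint operators $H_L\in\Ll$ and
$H_R\in\Rr$ are arbitrary.

\begin{Prop}\label{prop:split}
There is a constant $C_0\ge1$, depending only on $d$, with the following
property. If $H\ge0$, there is a self-adjoint $X\in\Bb$ such that
\[
H_L+h_0+X\ge-\delta(m)\,,\qquad H_B+h_m+H_R-X\ge-\delta(m)\,,
\]
where $\delta(m)=C_0(2+\log m)^2/m$.
\end{Prop}

The function $\delta$ is decreasing. Testing $H\ge0$ on a product vector
gives
\begin{equation}\label{eq:product}
\min\spec H_L+\min\spec(H_B+h_m+H_R)\ge-1\,,
\end{equation}
so a scalar $X$ achieves the error $1$. We may therefore assume that $m$
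exceeds any fixed constant depending on $d$.

\subsection{Two reductions}

We first truncate the outer terms, as in~\cite{AKLV}. Let
$\mu=\min\spec H_L$, let $P$ be the spectral projection of $H_L$ on
$[\mu,\mu+m]$, and put $Q=1-P$. Replacing $H_L$ by $\min(H_L,\mu+m)$ gives
an operator $\widetilde H$ with $P\widetilde HP=PHP\ge0$,
$\|P\widetilde HQ\|\le1$ and, by~\eqref{eq:product},
$Q\widetilde HQ\ge(m-2)Q$. Hence $\widetilde H\ge-1/(m-2)$. We treat $H_R$
in the same way. Both outer terms have decreased, and the new Hamiltonian
is bounded below by $-2/(m-2)$ and has spectrum in an interval of length
$4m+2$. After subtracting its least eigenvalue, it suffices to prove the
Proposition when
\begin{equation}\label{eq:norm}
0\le H\le5m\,.
\end{equation}

Next, by the minimax theorem, the supremum over $X$ of
\[
\min\spec(H_L+h_0+X)+\min\spec(H_B+h_m+H_R-X)
\]
equals the minimum of
\[
\Ee=\sigma(H_L+h_0)+\sigma'(H_B+h_m+H_R)
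\]
over states $\sigma$ of $\Ll\otimes\Bb$ and $\sigma'$ of $\Bb\otimes\Rr$
which agree on $\Bb$. Adding a scalar to $X$ equalises the two least
eigenvalues. It is thus enough to show, for each such pair, that
\begin{equation}\label{eq:goal}
\Ee\ge-C\lambda^2/m\,,\qquad\text{where }\lambda=\log(2ed^2m)\,.
\end{equation}

Purify $\sigma$ and $\sigma'$, choosing the ancillas so that the
complements of the $m$ sites have equal finite dimension. The two vectors
purify the same state of $\Bb$, so a unitary between the complements
carries one to the other. We obtain a finite dimensional space $\KK$, unital
$*$-representations $\pi$ of $\Ll$ and $\pi'$ of $\Rr$ on $\KK$, and one
unit vector $\psi\in(\CC^d)^{\otimes m}\otimes\KK$ which reproduces both
states. The ranges of $\pi$ and $\pi'$ need not commute. We choose an
ordering and define a linear map by
\[
\Gamma(a\otimes b\otimes c)=b\otimes\pi(a)\pi'(c)\,.
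\]
It restricts to a $*$-homomorphism on each of $\Ll\otimes\Bb$ and
$\Bb\otimes\Rr$, and
\begin{equation}\label{eq:mult}
\Gamma(YY')=\Gamma(Y)\Gamma(Y')\qquad
(Y\in\Ll\otimes\Bb,\ Y'\in\Bb\otimes\Rr)\,.
\end{equation}
The entire function
\[
F(z)=\langle\psi,\Gamma(e^{-zH})\psi\rangle
\]
has $F(0)=1$ and $F'(0)=-\Ee$. We will bound it on the boundary of a
half-disc.

\subsection{Polynomials in the Hamiltonian}

\begin{Lem}\label{lem:poly}
For every polynomial $p$ of degree at most $n$,
\[
\|\Gamma(p(H))\|\le e^{\lambda(1+n/(m-1))}\,\|p(H)\|\,.
\]
\end{Lem}

The proof has two ingredients. The first is the observation of Arad,
Kitaev, Landau and Vazirani~\cite{AKLV} that every term in the expansion
of a power of $H$ uses some bond only rarely. The second is the Haagerup
norm. For a matrix algebra $\Ll$ and $\alpha\in\Ll^{\otimes s}$, the norm
$\|\alpha\|_h$ is the infimum of $\prod_j\|a^{(j)}\|$ over all rectangular
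matrices $a^{(j)}$ with entries in $\Ll$ such that
\begin{equation}\label{eq:haag}
\alpha=\sum_{i_1,\dots,i_{s-1}}
a^{(1)}_{1i_1}\otimes a^{(2)}_{i_1i_2}\otimes\dots\otimes a^{(s)}_{i_{s-1}1}\,.
\end{equation}
By the theorem of Christensen--Sinclair and Paulsen--Smith~\cite{CS,PS},
every linear functional of norm at most one for $\|\cdot\|_h$ has the form
\begin{equation}\label{eq:CS}
\phi(a_1\otimes\dots\otimes a_s)=V_0\pi_1(a_1)V_1\cdots\pi_s(a_s)V_s\,,
\end{equation}
where the $\pi_j$ are $*$-representations and the $V_j$ are contractions
between the appropriate Hilbert spaces, the two outermost spaces being
$\CC$.

\medskip
\Proof Put $K=p(H)$, $G=\Gamma(K)$ and $D=e^{\lambda(1+n/(m-1))}$. For
even $s$, take $s$ copies of $\Ll$ and of $\Rr$ but only one of $\Bb$. Let
$H_j$ and $K_j$ denote $H$ and $K$ acting on $\Bb$ and the $j$th copies,
and set
\[
T=K_1^*K_2K_3^*\cdots K_s\,,\qquad
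t=\Tr_\Bb T\in\Ll^{\otimes s}\otimes\Rr^{\otimes s}\,.
\]

We claim that $t$ is a sum of at most $mD^s$ elementary tensors for this
bipartition. Replace $h_x$ by $z_xh_x$ for $1\le x\le m-1$, where the
$z_x$ are commuting variables. Then $T$ becomes a polynomial in these
variables of total degree at most $sn$. Each monomial has degree at most
$k=\lfloor sn/(m-1)\rfloor$ in some $z_x$. Write $T=\sum_xT_x$, assigning
each monomial to the first such $x$.

Fix $x$, and write $H_j=H_j^-+z_xh_x+H_j^+$, where $H_j^-$ and $H_j^+$
contain the terms to the left and right of $h_x$. Also write
$h_x=\sum_{\nu=1}^{d^2}u_\nu\otimes v_\nu$. On expansion, each term of $T$
is a scalar multiple of a power of $z_x$ times a tensor product. The left
factor is a word in the $H_j^-$ and $u_\nu$, and the right factor is a
word in the $H_j^+$ and $v_\nu$. In terms of degree at most $k$ in $z_x$,
the left word is determined by three things: the number of $u$'s taken
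from each of the $s$ factors; their indices; and the powers of the $H_j^-$
in the at most $k+s$ remaining gaps. The number of left words is
therefore at most
\[
2^{k+s}\,d^{2k}\binom{sn+k+s}{k+s}\le(2ed^2m)^{k+s}\le D^s\,,
\]
where we used $sn\le(m-1)(k+s)$. The other conditions defining $T_x$
concern only the variables $z_y$ with $y<x$, so they merely delete
monomials from the left words. Thus $T_x$ is a sum of at most $D^s$
elementary tensors across the bond $x$. Setting all variables equal to one
and tracing over $\Bb$ proves the claim.

Let $\phi$ and $\chi$ be functionals of norm at most one for the Haagerup
norms on $\Ll^{\otimes s}$ and $\Rr^{\otimes s}$. By~\eqref{eq:CS},
$(\phi\otimes{\rm id}\otimes\chi)(T)$ is a product of contractions and $s$
images of $K$ or $K^*$ under $*$-homomorphisms. Hence
$|(\phi\otimes\chi)(t)|\le d^m\|K\|^s$. Choose an Auerbach basis
$(\alpha_i)$ for the span of the left factors of $t$, that is, a basis of
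unit vectors whose dual functionals also have norm one. Extending these
functionals by the Hahn--Banach theorem, we obtain
\begin{equation}\label{eq:auer}
t=\sum_{i\le mD^s}\alpha_i\otimes\gamma_i\,,\qquad
\|\alpha_i\|_h=1\,,\quad\|\gamma_i\|_h\le d^m\|K\|^s\,.
\end{equation}

Finally, let $\Lambda$ be the linear map which sends
$(a_1\otimes\dots\otimes a_s)\otimes(c_1\otimes\dots\otimes c_s)$ to
\[
\pi'(c_1)\pi(a_1)\cdot\pi(a_2)\pi'(c_2)\cdot\pi'(c_3)\pi(a_3)\cdots
\pi(a_s)\pi'(c_s)\,.
\]
Then $\Lambda(t)=\Tr_\Bb(G^*G)^{s/2}$. Moreover
$\|\Lambda(\alpha\otimes\gamma)\|\le\|\alpha\|_h\|\gamma\|_h$. Indeed, if
$\alpha$ and $\gamma$ are written as in~\eqref{eq:haag}, then
$\Lambda(\alpha\otimes\gamma)$ is the product, in the above order, of the
operator matrices $\pi(a^{(j)})$ and $\pi'(c^{(j)})$, with the two sets of
matrix indices acting on separate auxiliary tensor factors.
From~\eqref{eq:auer},
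\[
\|G\|^s\le\Tr(G^*G)^{s/2}\le(\dim\KK)\,mD^sd^m\|K\|^s\,.
\]
Taking $s$th roots and letting $s\to\infty$ completes the proof.\qed

\subsection{Proof of the Proposition}

Put $\eta=2\lambda/(m-1)$, which we may assume is at most one. Substitute
$\xi=\frac52m(1-\cos\vartheta)$ and expand
$e^{-z\xi}=\sum_{n\ge0}a_n\cos n\vartheta$. A shift of contour gives
$|a_n|\le2e^{-n\eta}M(z)$, where $M(z)$ is the maximum of $|e^{-z\xi}|$ on
$\Im\vartheta=\eta$. With $\beta=\Re z$, one computes
\[
\log M(z)=\tfrac52m\Bigl(\sqrt{\beta^2+|z|^2\sinh^2\eta}-\beta\Bigr)\,.
\]
Now $\cos n\vartheta$ is a polynomial of degree $n$ in $\xi$, bounded by
one on $[0,5m]$. By~\eqref{eq:norm} and Lemma~\ref{lem:poly},
\[
|F(z)|\le2e^\lambda M(z)\sum_{n\ge0}e^{-n\eta/2}\le e^{2\lambda}M(z)\,.
\]
It follows that
\begin{equation}\label{eq:arc}
\log|F(z)|\le2\lambda+\gamma\frac{|z|^2}{\Re z}\quad(\Re z>0)\,,\qquad
\gamma=\tfrac54m\sinh^2\eta\le\frac{C\lambda^2}{m}\,.
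\end{equation}
It also follows that $|F|\le Cm^2$ on $|z|\le1/m$, so Cauchy's estimates
give
\begin{equation}\label{eq:taylor}
|F(\beta)-1+\beta\Ee|\le Cm^4\beta^2\qquad(0\le\beta\le1/(2m))\,.
\end{equation}

On the imaginary axis we use the decomposition of the time evolution into
overlapping blocks~\cite{Osborne,HHKL}. Put
\[
V(t)=e^{itH_B}e^{-it(H_B+h_m+H_R)}\,,\qquad
U(t)=e^{-it(H_L+h_0+H_B)}V(t)\,.
\]
By~\eqref{eq:mult}, $\Gamma(U(t))$ is unitary. Differentiating
$U(u)e^{-i(t-u)H}$ with respect to $u$ gives
\begin{equation}\label{eq:duhamel}
U(t)-e^{-itH}=-i\int_0^t du\,e^{-iu(H_L+h_0+H_B)}\,[h_0,V(u)]\,e^{-i(t-u)H}\,.
\end{equation}
We estimate this in the projective norm $\|Y\|_\wedge$, the infimum of
$\sum_i\|a_i\|\|Y_i\|$ over decompositions $Y=\sum_ia_i\otimes Y_i$ with
$a_i\in\Ll$ and $Y_i\in\Bb\otimes\Rr$. This norm is submultiplicative and
dominates $\|\Gamma(Y)\|$. Expansion in the matrix units of site $1$ gives
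$\|h_0\|_\wedge\le d^2$. By the Dyson series in $h_0$, each exponential
in~\eqref{eq:duhamel} therefore has projective norm at most $e^{d^2|t|}$.
Next, $V$ solves $V'=-i(e^{itH_B}h_me^{-itH_B}+H_R)V$. If $b$ is a matrix
unit of site $1$, then~\eqref{eq:LR}, applied after expanding $h_m$ in the
matrix units of site $m$, yields
\[
\|[b,V(t)]\|\le|t|\max_{|u|\le|t|}\|[b,e^{iuH_B}h_me^{-iuH_B}]\|
\le C|t|e^{v|t|-m}\,.
\]
The same bound, with a larger $C$, holds for $\|[h_0,V(t)]\|_\wedge$.
Thus~\eqref{eq:duhamel} has projective norm at most $Ce^{C|t|-m}$. For
large $m$ we conclude that
\begin{equation}\label{eq:axis}
|F(it)|\le1+e^{-m/2}\qquad(|t|\le R)\,,
\end{equation}
where $R=cm$ and $c>0$ depends only on $d$.

Put $a=2\gamma+4\lambda/R\le C\lambda^2/m$ and consider
\[
\widetilde F(z)=F(z)\exp\Bigl(-\frac{az}{1+z^2/R^2}\Bigr)
\]
on the half-disc $|z|<R$, $\Re z>0$. The function $z/(1+z^2/R^2)$ has
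positive real part there, is imaginary on the diameter, and equals
$R/(2\cos\varphi)$ at $z=Re^{i\varphi}$. So $\widetilde F$ is bounded and
is continuous up to the boundary except at $\pm iR$. It has modulus at
most one on the arc, by~\eqref{eq:arc}, and at most $1+e^{-m/2}$ on the
diameter, by~\eqref{eq:axis}. The maximum principle gives
$|F(\beta)|\le(1+e^{-m/2})e^{a\beta}$ for $0<\beta<R$. Taking
$\beta=e^{-m/4}$ and using~\eqref{eq:taylor}, we find
\[
-\Ee\le a+Cm^4e^{-m/4}\,.
\]
This proves~\eqref{eq:goal} and hence Proposition~\ref{prop:split}.\qed

\section{Cuts}\label{sect:cuts}

We return to the setting of (I). Replacing $h_x$ by
$\frac12(h_x-\langle\Omega,h_x\Omega\rangle)$, we may assume that
$\|h_x\|\le1$, $\langle\Omega,h_x\Omega\rangle=0$ and $H\ge0$. We extend
the chain to $\ZZ$ by setting all other $h_x$ equal to zero, and write
$H_{<a}=\sum_{x<a}h_x$. Until the final limit is taken all operators have
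finite support, and may be regarded as matrices on a sufficiently long
chain.

A {\em cut located in} a finite interval $I=[a,b]$ is an operator
\[
S=H_{<a}+X\,,\qquad X=X^*\in\Af_I\,.
\]
It is a candidate for the energy lying to the left of a point of $I$.
Note that $S$ acts on the sites $\le b$ and $H-S$ on the sites $\ge a$. A
cut located in $I$ is located in every larger interval, and the difference
of two such cuts belongs to $\Af_I$. The operators $0$ and $H$ are cuts,
which may be located arbitrarily far to the left and right respectively.
To prove (I) we need an increasing family of operators $W_x$, each well
approximated by cuts located near $x$.

\subsection{A consistent family}

For intervals, we write $I<J$ if every site of $I$ lies to the left of
every site of $J$.

\begin{Lem}\label{lem:family}
For all finite intervals $I=[a,b]$ simultaneously, one can choose cuts
$S_I$ located in $I$ such that $\|S_I-H_{<a}\|\le C|I|$ and
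\begin{equation}\label{eq:family}
-\delta(|I|)\le S_I\le H+\delta(|I|)\,,\qquad
S_I\le S_J+\delta(|I|)+\delta(|J|)\quad(I<J)\,.
\end{equation}
\end{Lem}

\Proof Enumerate the intervals and choose the cuts in turn. When
$I=[a,b]$ is reached, let $L_\alpha$ run over $0$ and the operators
$S_J-\delta(|J|)$ already chosen with $J<I$. Let $R_\beta$ run over $H$
and the operators $S_J+\delta(|J|)$ already chosen with $J>I$. By
induction, $L_\alpha\le R_\beta$ for all $\alpha,\beta$. The nonnegative
operator $\bigoplus_{\alpha,\beta}(R_\beta-L_\alpha)$ has the
form~\eqref{eq:HLR} with $\Bb=\Af_I$ and
\[
H_L=\bigoplus_\alpha(H_{<a-1}-L_\alpha)\,,\qquad
H_R=\bigoplus_\beta(R_\beta-H_{<b+1})\,,
\]
the labels $\alpha$ and $\beta$ being included in the left and right
systems. Proposition~\ref{prop:split} gives $X\in\Af_I$ such that
$S_I=H_{<a}+X$ obeys
$L_\alpha-\delta(|I|)\le S_I\le R_\beta+\delta(|I|)$ for all
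$\alpha,\beta$. This proves~\eqref{eq:family}.

For the norm bound, $H_{<a-1}+X\ge-1-\delta(|I|)$. The two summands act on
disjoint sets of sites, and the first has expectation zero in $\Omega$, so
$X\ge-1-\delta(|I|)$. Applying the same argument to $H-S_I$ gives
$X\le|I|+\delta(|I|)$.\qed

Fix this family. We say that a cut $Z$ has {\em accuracy $\theta$ in $I$}
if it is located in $I$ and
\[
Z\ge S_J-\delta(|J|)-\theta\quad(J<I)\,,\qquad
Z\le S_J+\delta(|J|)+\theta\quad(J>I)\,.
\]
Letting $|J|\to\infty$ shows that in this case
\begin{equation}\label{eq:range}
-\theta\le Z\le H+\theta\,.
\end{equation}
Suppose that $Z$ and $Z'$ have accuracy $\theta$ in $I$ and $I'$, where
$I<I'$ and at least $\ell$ sites lie between them. Comparison with an
intervening $S_J$ gives
\begin{equation}\label{eq:order}
Z\le Z'+2\theta+2\delta(\ell)\,.
\end{equation}

\subsection{Time averages}

Operator inequalities alone will not give a convergent construction, and
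we need a second kind of comparison. Write $X\preceq Y$ if
$\|X\psi\|\le\|Y\psi\|$ for all $\psi$. This relation is transitive, and
$X\preceq KE$, $X'\preceq K'E$ imply $X\pm X'\preceq(K+K')E$ for
$K,K'\ge0$. If $E\ge0$ and $\theta\ge0$, then $E\preceq E+\theta$, and
$X\preceq E+\theta$ whenever $\|X\|\le\theta$. We obtain comparisons of
this kind by averaging in time. A similar device is used, in the presence
of a gap, in~\cite{Kitaev,Hastings}.

\begin{Lem}\label{lem:slow}
For each $x\in\ZZ$ and $\ell\ge1$ there is a cut $S_{x,\ell}$ of accuracy
$C\delta(\ell)$ in $I=[x-2\ell,x+2\ell]$, with
$\|S_{x,\ell}-H_{<x}\|\le C\ell^3$, which has the following property. If
$A$ and $B$ have accuracy $\theta\ge\delta(\ell)$ in intervals to the left
and right of $I$ respectively, then for all $\psi$
\begin{equation}\label{eq:slow}
\|(S_{x,\ell}-A)\psi\|\le C\bigl(\|(B-A)\psi\|+\theta\|\psi\|\bigr)\,.
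\end{equation}
\end{Lem}

\Proof Let $S=S_{[x-\ell,x+\ell]}$. The current $j=i[H-S,S]$ is supported
in $[x-\ell-1,x+\ell+1]$ and has norm at most $C\ell^2$. Let $H'$ be the
sum of the $h_y$ with $[y,y+1]\subset I$, and put
$j(u)=e^{iuH'}je^{-iuH'}$ and $T=\ell/(2v)$. Then
\[
S_{x,\ell}=S+\frac1T\int_0^Tdt\int_0^tdu\,j(u)
\]
is a cut located in $I$ and obeys the norm bound.

Let $A$ and $B$ be any cuts located to the left and right of $I$, and put
$E=B-A$. Since $A$ commutes with $B-S$, and $H-B$ commutes with $S$,
\[
i[E,S-A]=i[B-S,S-A]=i[B-S,S]=j\,.
\]
Moreover, $E-H'$ is the sum of the two bonds at the ends of $I$ and of
operators supported outside $I$. Duhamel's formula and~\eqref{eq:LR} give
$\|e^{iuE}je^{-iuE}-j(u)\|\le C\ell^3e^{-\ell/2}$ for $0\le u\le T$.
Writing $\overline Y=T^{-1}\int_0^Tdt\,e^{itE}Ye^{-itE}$ and integrating,
we obtain
\begin{equation}\label{eq:average}
\bigl\|(S_{x,\ell}-A)-\overline{S-A}\bigr\|\le C\ell^4e^{-\ell/2}
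\le C\delta(\ell)\,.
\end{equation}
The same bound holds for $(B-S_{x,\ell})-\overline{B-S}$, as
$\overline E=E$. Averaging preserves scalar lower bounds. Taking
$(A,B)=(S_J,H)$ with $J<I$, and then $(A,B)=(0,S_J)$ with $J>I$, we deduce
the stated accuracy from~\eqref{eq:family}.

Now let $A$ and $B$ have accuracy $\theta$, so that
$A-2\theta\le S\le B+2\theta$. With $E_1=E+5\theta$ we have
$E_1\ge\theta$ and $0\le S-A+2\theta\le E_1$. Hence
\[
\overline{S-A}+2\theta=E_1^{1/2}\,\overline\Pi\,E_1^{1/2}
\]
for some $\Pi$ with $\|\Pi\|\le1$. The time average obeys
$\|[E_1,\overline\Pi]\|\le2/T$, so
$\|E_1\overline\Pi E_1^{-1}\|\le1+2/(T\theta)\le C$. By the three lines
theorem $\|E_1^{1/2}\overline\Pi E_1^{-1/2}\|\le C$, that is,
$\overline{S-A}+2\theta\preceq CE_1$. Together with~\eqref{eq:average},
this proves~\eqref{eq:slow}.\qed

\subsection{Removing a small error}

Suppose that $0\le X\le E+\theta$, and that we wish to move $X$ into the
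order interval $[0,E]$. In general this may cost as much as
$(\theta\|E\|)^{1/2}$ in norm, which would not be small in our
application. With the comparison $\preceq$ the cost is linear in $\theta$.
The same comparison is then recovered with $\theta$ removed, so the step
can be repeated.

\begin{Lem}\label{lem:compress}
Let $0\le E\in\Af_I$, with $I$ finite, and let $\theta>0$. There is a
positive linear map $\Phi=\Phi_{E,\theta}$ on $\Af_I$ with
$\Phi(E+\theta)=E$ and the following property. If $0\le X\le E+\theta$ and
$X\preceq K(E+\theta)$, where $K\ge1$, then
\[
0\le\Phi(X)\le E\,,\qquad\|\Phi(X)-X\|\le5K\theta\,,\qquad
\Phi(X)\preceq2KE\,.
\]
\end{Lem}

\Proof Let $P$ be the spectral projection of $E$ on $[0,\theta]$, and put
$Q=1-P$ and $V=QE^{1/2}(E+\theta)^{-1/2}$. Define
\[
\Phi(X)=VXV+\frac{\Tr X}{\Tr(E+\theta)}\,EP\,.
\]
This map is positive and sends $E+\theta$ to $EQ+EP=E$, which gives the
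first assertion. Since $0\le1-V\le2\theta(E+\theta)^{-1}$, and these
operators commute, we have $\|X(1-V)\|\le2K\theta$. Hence
$\|X-VXV\|\le4K\theta$, while the second term of $\Phi(X)$ has norm at
most $\theta$. Finally, the two terms of $\Phi(X)\psi$ are orthogonal. The
first has norm at most $K\|(E+\theta)Q\psi\|\le2K\|EQ\psi\|$, and the
second has norm at most $\|EP\psi\|$.\qed

\section{Construction of the nonnegative density}\label{sect:exact}

We use the scales and errors
\[
\ell_j=2^{(j+2)^3}\,,\qquad\theta_j=C_1\delta(\ell_j)\qquad(j\ge0)\,,
\]
where $C_1\ge1$ is chosen so that $S_{x,\ell_j}$ has accuracy $\theta_j$
in Lemma~\ref{lem:slow}. The $\theta_j$ decrease to zero, and the ratios
$\ell_{j+1}/\ell_j$ are integers, none smaller than $2^{19}$. There are two
inductions. The first produces, at each site, a norm convergent sequence
of increasingly accurate cuts. The second fills in between these cuts
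monotonically.

\subsection{Convergent cuts at one site}

Fix $x$ and put
\[
A^j_x=S_{x-5\ell_j,\ell_j}\,,\qquad B^j_x=S_{x+5\ell_j,\ell_j}\,,\qquad
E^j_x=B^j_x-A^j_x+4\theta_j\,.
\]
Both cuts are located in $I^j_x=[x-7\ell_j,x+7\ell_j]$, and $E^j_x\ge0$
by~\eqref{eq:order}.

\begin{Lem}\label{lem:Z}
There are cuts $Z^j_x$ located in $I^j_x$, with $Z^0_x=A^0_x$, such that
\begin{equation}\label{eq:Z}
0\le Z^j_x-A^j_x\le E^j_x\,,\qquad Z^j_x-A^j_x\preceq K_jE^j_x\,,\qquad
\|Z^{j+1}_x-Z^j_x\|\le K_{j+1}\theta_j\,.
\end{equation}
Here $K_j=C_2^{\,j}$, and $C_2\ge1$ depends only on $d$. In particular
$Z^j_x$ has accuracy $5\theta_j$ in $I^j_x$.
\end{Lem}

\Proof We suppress $x$. Given $Z^j$, put $X=Z^j-A^{j+1}+4\theta_j$.
By~\eqref{eq:order}, $A^{j+1}\le A^j+4\theta_j$ and
$B^j\le B^{j+1}+4\theta_j$. Since $A^j\le Z^j\le B^j+4\theta_j$, we get
\[
0\le X\le E^{j+1}+12\theta_j\,.
\]
Apply~\eqref{eq:slow} to each of $A^j$ and $B^j$, with outer cuts
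$A^{j+1}$ and $B^{j+1}$ and with $\theta=\theta_j$. This shows that
$A^j-A^{j+1}$ and $B^j-A^{j+1}$, and hence also $E^j$, are
$\preceq C(E^{j+1}+\theta_j)$. Therefore
\[
X=(Z^j-A^j)+(A^j-A^{j+1})+4\theta_j\preceq CK_j(E^{j+1}+12\theta_j)\,.
\]
Both $X$ and $E^{j+1}$ belong to $\Af_{I^{j+1}}$. Define
\[
Z^{j+1}=A^{j+1}+\Phi_{E^{j+1},12\theta_j}(X)\,.
\]
Lemma~\ref{lem:compress} gives the first two relations of~\eqref{eq:Z} at
level $j+1$, and the third at level $j$, if $C_2$ is large enough. The
accuracy follows from $A^j\le Z^j\le B^j+4\theta_j$.\qed

\subsection{Monotone interpolation}

Divide $\ZZ$ into {\em cells of level $j$}, namely the sets
$[g,g')$ with $g\in20\ell_j\ZZ$ and $g'=g+20\ell_j$. The intervals $I^j_g$
and $I^j_{g'}$ are separated by more than $\ell_j$ sites,
so~\eqref{eq:order} gives
\[
F^j_g=Z^j_{g'}-Z^j_g+12\theta_j\ge0\,.
\]

\begin{Lem}\label{lem:W}
For each cell $[g,g')$ of level $j$ and each $x$ in it, there is a cut
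$W^j_x$ located in $[g-7\ell_j,g'+7\ell_j]$, with $W^0_x=Z^0_g$, such that
\begin{equation}\label{eq:W}
Z^j_g\le W^j_g\le W^j_{g+1}\le\dots\le W^j_{g'-1}\le Z^j_{g'}+12\theta_j
\end{equation}
and
\begin{equation}\label{eq:Wconv}
\|W^{j+1}_x-W^j_x\|\le e^{C(j+1)^2}/\ell_{j+1}\,.
\end{equation}
\end{Lem}

\Proof We prove at the same time that
\begin{equation}\label{eq:Wreg}
W^j_x-Z^j_g\preceq K'_jF^j_g\,,\qquad\text{where}\quad K'_0=1\,,\quad
K'_{j+1}=CK_jK'_j\,.
\end{equation}
Both~\eqref{eq:W} and~\eqref{eq:Wreg} are clear for $j=0$. Assume them at
level $j$, and let $[G,G')$ be a cell of level $j+1$. It consists of
$M=\ell_{j+1}/\ell_j$ cells $[g_i,g_{i+1})$ of level $j$, with $g_0=G$ and
$g_M=G'$. Put
\[
F=F^{j+1}_G\,,\qquad c=K_{j+1}\theta_j\,,\qquad\theta=12M\theta_j+2c\,,
\]
and, for $x\in[g_i,g_{i+1})$,
\[
Y_x=W^j_x-Z^{j+1}_G+12i\theta_j+c\,.
\]
The operators $Y_x$ and $F$ are supported in
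$[G-7\ell_{j+1},G'+7\ell_{j+1}]$. By~\eqref{eq:W}, the added constants
compensate any decrease of $W^j_x$ from one small cell to the next. Using
also the last relation of~\eqref{eq:Z} at $G$ and at $G'$, we have
\begin{equation}\label{eq:Y}
0\le Y_G\le Y_{G+1}\le\dots\le Y_{G'-1}\le F+\theta\,.
\end{equation}

We next show that
\begin{equation}\label{eq:grid}
Z^j_{g_i}-Z^j_G\preceq CK_j(F+\theta)\qquad(0\le i\le M)\,.
\end{equation}
This is trivial for $i=0$. For $i=M$ the left-hand side differs from $F$
by an operator of norm at most $2c+12\theta_{j+1}\le\theta$, so in fact
$Z^j_{G'}-Z^j_G\preceq2(F+\theta)$. For $0<i<M$ we have
$I^j_G<I^j_{g_i}<I^j_{G'}$. We may therefore apply~\eqref{eq:slow} to each
of $A^j_{g_i}$ and $B^j_{g_i}$, with outer cuts $Z^j_G$ and $Z^j_{G'}$,
which have accuracy $5\theta_j$. It shows that $A^j_{g_i}-Z^j_G$ and
$B^j_{g_i}-Z^j_G$, and hence also $E^j_{g_i}$, are $\preceq C(F+\theta)$.
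The second relation of~\eqref{eq:Z} now gives~\eqref{eq:grid}.

Taking differences in~\eqref{eq:grid}, we find
$F^j_{g_i}\preceq CK_j(F+\theta)$. Now $Y_x$ is the sum of
$W^j_x-Z^j_{g_i}$, of $Z^j_{g_i}-Z^j_G$, and of an operator of norm at
most $\theta$. Hence, by~\eqref{eq:Wreg} and~\eqref{eq:grid},
\[
Y_x\preceq CK_jK'_j(F+\theta)\,.
\]
Define
\[
W^{j+1}_x=Z^{j+1}_G+\Phi_{F,\theta}(Y_x)\,.
\]
The same positive map is used for every $x$ in the cell,
so~\eqref{eq:Y} gives~\eqref{eq:W} at level $j+1$.
Lemma~\ref{lem:compress} gives~\eqref{eq:Wreg} at level $j+1$, and also
\[
\|W^{j+1}_x-W^j_x\|\le CK_jK'_j\theta\,.
\]
Finally, $K_{j+1}$, $K'_j$ and $M$ are all at most $e^{C(j+1)^2}$, and
$\theta_j\le C(j+2)^6M/\ell_{j+1}$. This proves~\eqref{eq:Wconv}.\qed

\subsection{Proof of (I)}

By~\eqref{eq:Wconv}, the limits $W_x=\lim_jW^j_x$ exist in $\Af$.
From~\eqref{eq:W} we have $W^j_x\le W^j_{x+1}+12\theta_j$ for every $x$,
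including the last site of a cell. From~\eqref{eq:W}
and~\eqref{eq:range} we have $-5\theta_j\le W^j_x\le H+17\theta_j$. In the
limit all the errors disappear:
\begin{equation}\label{eq:monotone}
0\le W_x\le W_{x+1}\le H\qquad(x\in\ZZ)\,.
\end{equation}

We next verify the bounds~\eqref{eq:tails} for $W_x-H_{<x}$. The norm
bound follows from~\eqref{eq:Wconv} and Lemma~\ref{lem:slow}, applied at
the fixed scale $\ell_0$. It also gives the tail bound for $r<27\ell_0$.
For larger $r$, choose $j$ with $27\ell_j\le r<27\ell_{j+1}$. Then
$W^j_x-H_{<x}\in\Af_{[x-r,x+r]}$, and
\[
\|W_x-W^j_x\|\le\sum_{k\ge j}\frac{e^{C(k+1)^2}}{\ell_{k+1}}
\le\frac{Ce^{C(j+1)^2}}{\ell_{j+1}}
\le\frac Cr\exp\bigl(C(\log r)^{2/3}\bigr)\,,
\]
because $(j+2)^3\le\log_2r$.

It remains to return to the finite chain. Let $\mathbb E$ be the
normalised partial trace onto $\Af_{[1,N]}$. It is a positive contraction,
maps each $\Af_I$ into itself, and fixes every $H_{<x}$. Put
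$\widetilde W_1=0$, $\widetilde W_N=H$ and $\widetilde W_x=\mathbb EW_x$
for $1<x<N$. By~\eqref{eq:monotone}, this sequence is increasing. The
operators $w_x=\widetilde W_x-H_{<x}$ obey~\eqref{eq:tails} and vanish for
$x=1$ and $x=N$, and
\[
h_x+w_{x+1}-w_x=\widetilde W_{x+1}-\widetilde W_x\ge0\,.
\]
Undoing the normalisation made at the start of Sect.~\ref{sect:cuts}
multiplies the $w_x$ by two. This completes the proof of (I).\qed

\section{Conclusion}\label{sect:conclusion}

We have shown that, in a quantum spin chain, a lower bound on the total
energy always comes from a pointwise lower bound on a quasi-local energy
density. Equivalently, every chain is frustration-free once tails of size
$r^{-1+o(1)}$ are allowed. The result applies equally to gapped, critical
and disordered chains, with constants depending only on the dimension of
a site and the range and strength of the interaction. The Casimir energy
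shows that the exponent is optimal.

This gives a general link from stability to QIs, of the kind envisaged
in~\cite{EFV}, for interacting systems of arbitrary size. A local
observable can show negative energy because it omits the tails of the
nonnegative density, and the size of those tails bounds the amount. When
the translation invariant ground state is unique, even the original
density shows vanishing negative energy under long spatial averages.

Some questions remain. We have not decided whether the factor
$\exp(C(\log r)^{2/3})$ can be removed, and our argument does not give the
faster decay that one might expect in the presence of a gap. The proof
uses both the finite dimension of the sites and the ordering of the line,
so it does not apply as it stands to quantum fields or to lattices of
higher dimension.

\end{document}
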